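\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\G{\Gamma}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\zz{\mathbb Z}
\def\kk{\mathbb K}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fz{\mathfrak z}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fa{\mathfrak a}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\var{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
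\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\title{Instability of dense subgroups in Lie groups:\\ the number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Glutsyuk proved that a nondiscrete free subgroup of a Lie group acquires a relation under an arbitrarily small perturbation of its generators. He deduced this from a theorem on dense subgroups of a simple Lie group $G$ that can be deformed with at least $\dim G$ moduli. We show that $\rk G$ moduli suffice, for every group and in every $C^1$ family. It follows that in an arbitrary Lie group it is enough to move one free generator. The bound $\rk G$ for families is sharp whenever the Weyl group contains $-1$, and is sharp up to a factor of two for all connected simple groups. We also answer a question of Glutsyuk by constructing a dense representation to $Sp(2)$ that is structurally stable but not locally rigid. Its character variety has dimension $\rk G-1$.
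\end{abstract}

\tableofcontents

\section{Introduction and the plan of the paper}

\subsection{Main results. Plan of the paper}

Answering a question of \'E.~Ghys, A.~Glutsyuk proved that every injective nondiscrete representation of a finitely-generated free group to a Lie group is a limit of non-injective ones (\cite{Gl}, theorem 1.2). The core of his proof is a statement about a dense representation of an arbitrary finitely-generated group to, say, a simple algebraic group $G$: such a representation is a limit of non-injective ones if the character variety has dimension at least $\dim G$ at the corresponding point (\cite{Gl}, theorem 1.8). The number $\dim G$ is the number of scalar equations in a relation $w=1$. Question 3 of \cite{Gl} asks whether a dense representation that admits any nontrivial deformation at all can be stable.

We study how many parameters are really needed. All Lie groups, dimensions and parameters below are real, unless the contrary is stated. We write $G_0$ for the identity component of $G$, $\fg$ for its Lie algebra, and $\fg^S$ for the space of vectors fixed by $\Ad_g$ for all $g\in S\subset G$. A representation is {\it dense} if its image is.

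\begin{definition}
A Lie group $G$, not necessarily connected, is {\it irreducible} if $\fg\neq0$ is semisimple and the adjoint representation of $G$ is irreducible. Its {\it rank} is
$$\rk G=\min_{g\in G}\dim\fg^g.$$
\end{definition}

Simple Lie groups are irreducible. If $G$ is connected, then $\rk G$ is the dimension of a Cartan subalgebra of $\fg$. In general it does not exceed that dimension.

\begin{definition}
A {\it family} of representations $\rho_u:\G\to G$ is parametrized by a neighborhood of $0$ in $\rr^d$, each map $u\mapsto\rho_u(\gamma)$ being $C^1$-smooth. A vector $v\in\rr^d$ defines the cocycle
$$c_v:\G\to\fg,\qquad c_v(\gamma)=\bigl(\partial_v\rho_u(\gamma)|_{u=0}\bigr)\rho_0(\gamma)^{-1}.$$
The coboundaries are the cocycles $\gamma\mapsto Y-\Ad_{\rho_0(\gamma)}Y$, $Y\in\fg$. The {\it number of moduli} of the family is the rank of the linear map $v\mapsto[c_v]\in H^1(\G,\Ad\circ\rho_0)$.
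\end{definition}

Our main result is the next theorem.

\begin{theorem}\label{main}
Let $\G$ be any group, $G$ be an irreducible Lie group, and $\rho_u:\G\to G$ be a family with $\rho_0$ dense and with at least $\rk G$ moduli. Then there exist $u_k\to0$ and $w_k\in\G$ such that
\begin{equation}\label{newrel}
\rho_{u_k}(w_k)=1,\qquad \rho_u(w_k)\not\equiv1 \text{ in } u.
\end{equation}
In particular, the representations $\rho_{u_k}$ are not injective.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{main}.} {\it If the kernel of $\Ad$ is finite, then the $u_k$ may be chosen so that the groups $\rho_{u_k}(\G)$ contain nontrivial elements of finite order.}

\medskip

If $\G$ has $M$ generators, then $R=\Hom(\G,G)$ is an analytic subset of $G^M$. Let $\dim_\rho R$ be the largest $n$ such that every neighborhood of $\rho$ in $R$ contains an $n$-dimensional submanifold of $G^M$. For a dense $\rho$ put $m(\rho)=\dim_\rho R-\dim G$. This is the local dimension of the character variety at $[\rho]$ (cf. \cite{Gl}, proposition 2.3).

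\begin{corollary}\label{char}
Let $\G$ be finitely generated and $G$ be irreducible. Every dense representation $\rho:\G\to G$ with $m(\rho)\geq\rk G$ is a limit of non-injective representations.
\end{corollary}

Thus $\dim G$ is replaced by $\rk G$ in theorem 1.8 of \cite{Gl}. For example, $n^2-1$ becomes $n-1$ for $SL_n(\rr)$ and $SU(n)$, and $248$ becomes $8$ for $E_8$. For arbitrary Lie groups we obtain the following stronger form of theorem 1.2 of \cite{Gl}.

\begin{theorem}\label{onegen}
Let $\G=\G_0*\zz$, where $\G_0$ is any nontrivial group, and let $G$ be any Lie group. Every injective nondiscrete representation $\rho:\G\to G$ is a limit of non-injective representations that coincide with $\rho$ on $\G_0$.
\end{theorem}

In particular, a nondiscrete free subgroup acquires a relation when one prescribed generator is moved and the others stay fixed. For two generators such a deformation has fewer than $\dim G$ moduli, so it is not covered by the bound of \cite{Gl}.

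We turn to sharpness. For a connected simple group $G$ let $\rk'G$ denote the dimension of the $(-1)$-eigenspace of the longest element of the Weyl group of $\fg_\cc$. Then $\rk'G=\rk G$ for the types
\begin{equation}\label{types}
A_1,\ B_n,\ C_n,\ D_{2n},\ G_2,\ F_4,\ E_7,\ E_8.
\end{equation}
For the types $A_n$, $D_{2n+1}$, $E_6$ it equals $\lceil n/2\rceil$, $2n$, $4$ respectively (twice as much if $G$ is a complex group). So always $\rk'G\geq\frac12\rk G$.

\begin{theorem}\label{sharp}
Let $G$ be a connected simple Lie group, $\G$ be a free group of finite rank $M\geq2$, and $d<\rk'G$. There exists a family $\rho_u:\G\to G$ with $d$ moduli that consists of dense injective representations. Hence the bound in Theorem \ref{main} is sharp for all connected simple groups of the types (\ref{types}).
\end{theorem}

These families are small parts of the character variety, so they say nothing about Corollary \ref{char}. A representation is called {\it structurally stable} if it is injective together with all the representations close to it. By Corollary \ref{char}, a dense $\rho$ with $m(\rho)>0$ is never structurally stable when $G$ is connected and locally isomorphic to $SL_2(\rr)$, $SU(2)$ or $SL_2(\cc)$. (In the last case $\rk G=2$ and $m(\rho)$ is even.) One could expect the same for all simple groups. This is false.

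\begin{theorem}\label{example}
Let $G$ be the compact simple group $Sp(2)$, which has rank two. There exist a finitely-generated virtually free group $\G$ and a dense structurally stable representation $\rho:\G\to G$ with $m(\rho)=1$. For $G=Sp_4(\cc)$ the same holds with a character variety of complex dimension one.
\end{theorem}

This answers Question 3 of \cite{Gl} positively for these two groups, and shows that Corollary \ref{char} is sharp for them.

The proof of Theorem \ref{main} goes as follows. There is a conjugacy class of codimension $\rk G$ whose elements have adjoints of finite order (Section 2). It suffices to find $\gamma\in\G$ for which the map $u\mapsto\rho_u(\gamma)$ crosses this class transversally near $u=0$. We consider the closure of all these maps in the group of $C^1$ maps from a small ball to $G$. The Main Technical Lemma shows that the closure contains one-parameter subgroups. They form a Lie algebra, and linear algebra then produces the required transversality (Section 3). Theorem \ref{main} and its corollaries are deduced in Section 4, and Theorem \ref{onegen} in Section 5. Theorems \ref{sharp} and \ref{example} are proved in Sections 6 and 7, using non-archimedean absolute values on $\cc$.

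\subsection{Historical remarks and some open questions}

D.~Sullivan \cite{Su} described the structurally stable finitely-generated torsion-free subgroups of $PSL_2(\cc)$; the dense ones are locally rigid. T.~Gelander \cite{Ge} studied deformations of free subgroups in compact Lie groups. For $PSL_2(\rr)$, non-injective representations of surface groups were studied in \cite{FW}, and instability inside the level sets of the commutator trace in \cite{KK}. The closest earlier result for general $G$ known to us is theorem 1.8 of \cite{Gl}.

Several ideas used below come from earlier work. Products of conjugates of a small element, acting through integer combinations of adjoint operators, appear in \cite{Gl}, subsection 4.3, together with the use of the nontriviality of the cocycle. Our reduction from arbitrary Lie groups to irreducible ones follows \cite{Gl}, section 6. Finding flows in the closure of a nondiscrete group is a well-known method for groups of diffeomorphisms \cite{Na,Re}. Roots and real powers of word maps, in the uniform closure and for unitary groups, are constructed in \cite{PAL}, section 6. Changing the absolute value to prove freeness is a method of J.~Tits \cite{T}. The example of Section 7 is modelled on the amalgams of two dihedral groups in $SO(3)$ studied by C.~Radin and L.~Sadun \cite{RS}; those groups are rigid, and we couple two of them by a rotation.

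We do not treat the rate of approximation, which is the second subject of \cite{Gl}. Two questions on sharpness remain open.

\medskip

\noindent{\bf Question 1.} {\it Is the bound in Theorem \ref{main} sharp for connected groups of the types $A_n$ ($n\geq2$), $D_{2n+1}$ and $E_6$?}

\medskip

Proposition \ref{kappa} reduces this to a question about word equations.

\medskip

\noindent{\bf Question 2.} {\it Is the bound in Corollary \ref{char} sharp for groups of large rank? Is there a torsion-free group $\G$ as in Theorem \ref{example}?}

\section{Preliminaries}

\subsection{Known results}

We use the basic structure theory of semisimple Lie algebras \cite{Kn} and the following facts.

\begin{itemize}
\item[(A)] In a semisimple Lie group $G$ the $M$-tuples generating dense subgroups form an open subset of $G^M$. It is nonempty if $G$ is connected and $M\geq2$ (\cite{BG}; \cite{Gl}, proposition 2.1).
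\item[(B)] For a connected semisimple complex algebraic group $\mathbf G$ and a nontrivial word $w$ in $M$ letters, the map $w:\mathbf G^M\to\mathbf G$ has Zariski dense image \cite{Bo}.
\item[(C)] A semisimple automorphism of a nonzero semisimple real Lie algebra has a nonzero fixed vector \cite{BM}.
\item[(D)] A homomorphism from a finite group to a Lie group that is close to a given one is conjugate to it by an element close to the identity \cite{W}.
\end{itemize}

Recall also that a non-archimedean absolute value on a subfield of $\cc$ extends to a non-archimedean absolute value on $\cc$.

\subsection{Elements with adjoint of finite order}

Tangent spaces to $G$ and to $G^m$ are identified with $\fg$ and $\fg^m$ by right translations.

\begin{proposition}\label{torsion}
Let $G$ be irreducible. There exist $g_0\in G$ and $q\geq1$ with $\Ad_{g_0}^q=1\neq\Ad_{g_0}$ and with the following property. In a neighborhood of $g_0$ the set $Z=\{g\mid\Ad_g^q=1\}$ is a submanifold of codimension $\rk G\geq1$, it consists of conjugates of $g_0$, and $T_{g_0}Z=(1-\Ad_{g_0})\fg$.
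\end{proposition}

\begin{proof}
Let $G'$ be a connected component of $G$ on which $\dim\fg^g$ takes the value $\rk G$. By analyticity it takes this value on a dense subset of $G'$. Fix a Cartan involution $\theta$ of $\fg$, with Cartan decomposition $\fg=\mathfrak k\oplus\mathfrak p$. Each automorphism of $\fg$ is the product of an automorphism commuting with $\theta$ and some $e^{\ad Y}$, $Y\in\mathfrak p$. So the set
$$K'=\{g\in G'\mid\Ad_g\theta=\theta\Ad_g\}$$
is nonempty. Take $g_0\in K'$ for which $\dim\fg^{g_0}$ is minimal. The powers of $\Ad_{g_0}$ are dense in a compact abelian Lie group, where the elements of finite order are dense. The set $\Ad(G')$ is open in $\Aut(\fg)$, and the dimension of the fixed space is upper semicontinuous. Hence we may assume that $\Ad_{g_0}$ has finite order $q$. Put
$$\fz=\fg^{g_0}=\ft\oplus\fa,\quad \ft=\fz\cap\mathfrak k,\quad\fa=\fz\cap\mathfrak p,\qquad\fm=(1-\Ad_{g_0})\fg.$$
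Then $\fg=\fz\oplus\fm$, and $\fz\neq0$ by (C).

We claim that $\fz$ is abelian. For small $X\in\ft$ the element $g_0\exp X$ lies in $K'$. Its adjoint preserves $\fz$ and $\fm$ and fixes no nonzero vector of $\fm$. By minimality it fixes all of $\fz$. Thus $[\ft,\fz]=0$. It follows that $[\fa,\fa]\subset\ft$ is orthogonal to $\ft$ for the Killing form, which is definite on $\ft$. So $[\fa,\fa]=0$, and the claim is proved. In particular $\Ad_{g_0}\neq1$.

The map
$$\Phi:\fm\times\fz\to G,\qquad\Phi(Y,X)=\exp(Y)\,g_0\exp(X)\exp(-Y),$$
has the invertible differential $(Y,X)\mapsto(1-\Ad_{g_0})Y+X$ at the origin. Since $\fz$ is abelian, every element near $g_0$ therefore fixes a conjugate of $\fz$. Some of these elements have fixed space of dimension $\rk G$, so $\dim\fz=\rk G$. Finally, $\Ad_{\Phi(Y,X)}^q$ is conjugate to $e^{q\ad X}$, which for small $X$ is trivial only if $X=0$. Hence $Z$ is given near $g_0$ by the equation $X=0$.
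\end{proof}

\subsection{A preparatory linear algebra}

Let $G$ be irreducible, and let $\kk$ be the algebra of endomorphisms of $\fg$ commuting with $\Ad(G)$. It is a division algebra by Schur's lemma. For $\lambda,\mu\in\kk$ one has $\lambda\mu[X,Y]=[\mu X,\lambda Y]=\mu\lambda[X,Y]$. Hence $\kk$ is commutative, and $\kk=\rr$ or $\cc$.

\begin{proposition}\label{linalg}
Let $\fn\subset\Hom(\rr^d,\fg)$ be an $\Ad(G)$-invariant subspace whose elements have zero common kernel. Let $T\subset\fg^m$ be a $\kk$-subspace of real codimension at most $d$. Then there exists $\phi\in\fn^m\subset\Hom(\rr^d,\fg^m)$ with $\phi(\rr^d)+T=\fg^m$.
\end{proposition}

\begin{proof}
As a submodule of $\fg^d$, the $G$-module $\fn$ is isomorphic to some $\fg^e$. Evaluation at $v\in\rr^d$ is a morphism of modules $\fg^e\to\fg$, so it has the form $(X_i)\mapsto\sum\ell_i(v)X_i$ with $\ell_i(v)\in\kk$. The $\rr$-linear map $\ell=(\ell_i):\rr^d\to\kk^e$ is injective by assumption, and
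$$\fn^m=\{A\circ\ell\mid A\in\Hom_\kk(\kk^e,\fg^m)\}.$$
Put $P=\ell(\rr^d)$ and $F=\fg^m/T$. It suffices to find a $\kk$-linear map $\kk^e\to F$ sending $P$ onto $F$. For $\kk=\rr$ this is clear.

Let $\kk=\cc$. Choose a complex basis $p_1,\dots,p_a$ of $P\cap iP$ and a real basis $p_1',\dots,p_b'$ of a complement to $P\cap iP$ in $P$. These $a+b$ vectors are independent over $\cc$, and $2a+b=d$. Hence $a+\lfloor b/2\rfloor\geq\dim_\cc F$. So to each vector $f$ of a complex basis of $F$ we can assign either its own vector $p_j$, which we send to $f$, or its own pair $p'_{2j-1},p'_{2j}$, which we send to $f,if$. Any $\cc$-linear extension maps $P$ onto $F$.
\end{proof}

\section{The closure of a family: Main Technical Lemma}

In this section $G$ is irreducible and $\rho_u:\G\to G$, $u\in\rr^d$, is a family with $\rho_0$ dense.

\subsection{One-parameter subgroups in the closure}

Fix a norm on $\fg$ with $|[X,Y]|\leq|X||Y|$. Let $B\subset\rr^d$ be the closed ball of small radius $\var$ centered at $0$. Equip the Lie algebra $E=C^1(B,\fg)$ with the complete norm
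$$\|x\|=\max_B|x|+\var\max_B|dx|.$$
Then $\|[x,y]\|\leq\|x\|\|y\|$. A $C^1$ map $P:B\to\End(\fg)$ acts on $E$ with norm at most $\max|P|+\var\max|dP|$. For a fixed $P$ this bound tends to $|P(0)|$ as $\var\to0$. Likewise $\|x\|\to|x(0)|$ for a fixed $x$.

For small $x,y\in E$ the Campbell--Hausdorff formula gives $\exp x\exp y=\exp(x+y+O(\|x\|\|y\|))$, with an absolute constant. By induction there are absolute constants $c_0,C_0>0$ such that, for any number of factors,
\begin{equation}\label{bch}
\sigma=\sum\|x_i\|\leq c_0\quad\Longrightarrow\quad\prod\exp x_i=\exp\Bigl(\sum x_i+z\Bigr),\quad\|z\|\leq C_0\sigma^2.
\end{equation}

Each $\gamma\in\G$ defines an element $\hat\gamma:u\mapsto\rho_u(\gamma)$ of the topological group $C^1(B,G)$. Let $\HH$ be the closure of the subgroup $\{\hat\gamma\mid\gamma\in\G\}$, and put
$$\LL=\{y\in E\mid\exp(ty)\in\HH\text{ for all }t\in\rr\}.$$
The set $\LL$ is invariant under the operators $\Ad_{\hat\gamma}$. It is a Lie subalgebra of $E$, because
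$$\exp(x+y)=\lim_{n\to\infty}\Bigl(\exp\frac xn\exp\frac yn\Bigr)^n,\qquad\exp[x,y]=\lim_{n\to\infty}\Bigl[\exp\frac xn,\exp\frac yn\Bigr]^{n^2}.$$

\begin{lemma}[Main Technical Lemma]\label{mtl}
If $\var$ is small enough, then $\{y(0)\mid y\in\LL\}=\fg$.
\end{lemma}

\begin{proof}
We extract approximate square roots in $\HH$ and iterate.

{\it Step 1: an integer combination of adjoints close to $\frac12$.} The closure of the set of integer combinations of the operators $\Ad_{\rho_0(\gamma)}$ is a closed subring of $\End(\fg)$. It contains $\Ad(G)$, by density. Hence it contains $\ad X=\lim n(e^{\ad X/n}-1)$ for every $X\in\fg$. Let $(X_i)$, $(X^i)$ be bases of $\fg$ dual for the Killing form. The Casimir operator $\sum\ad X_i\ad X^i$ is the identity, so the subring contains $\sum\ad(X_i/2)\ad X^i=\frac12$.

Therefore there exist $\gamma_1,\dots,\gamma_N\in\G$, signs, and a constant $L\geq2N+1$ such that the operators
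$$Q=\sum_{i=1}^N\pm\Ad_{\hat\gamma_i},\qquad D=1-2Q$$
on $E$ satisfy $\|D\|\leq\frac12$ and $\|\Ad_{\hat\gamma_i}\|\leq L$ for all sufficiently small $\var$. We consider only such $\var$. The constants $\eta$, $C$, $\delta$ below depend only on $L$, and not on $\var$. For $n\geq1$ put
$$Q_n=Q(1+D+\dots+D^{n-1})=\tfrac12(1-D^n).$$
Then $\|Q_n-\frac12\|\leq2^{-n-1}$. Expanding the first expression, we write $Q_n$ as a sum of at most $L^n$ operators $\pm\Ad_{\hat\gamma}$, each of norm at most $L^n$.

{\it Step 2: approximate square roots.} We claim that there are $\eta,C,\delta>0$ with the following property. If $0<\|x\|\leq\delta$ and $\exp x\in\HH$, then there exists $x'\in E$ with
\begin{equation}\label{root}
\exp x'\in\HH,\qquad\|2x'-x\|\leq C\|x\|^{1+\eta}.
\end{equation}
Take $\delta\leq\min(L^{-8},c_0^{4/3})$ and $\eta=\frac{\ln2}{8\ln L}<\frac12$. Let $n\geq1$ be the largest integer with $L^{8n}\|x\|\leq1$. Then $2^{-n-1}\leq\|x\|^\eta$. Form the product of the elements
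$$\hat\gamma\exp(\pm x)\hat\gamma^{-1}=\exp(\pm\Ad_{\hat\gamma}x)\in\HH$$
over all the terms $\pm\Ad_{\hat\gamma}$ of $Q_n$, in any order. For this product $\sigma\leq L^{2n}\|x\|\leq\|x\|^{3/4}$. By (\ref{bch}) it equals $\exp x'$, where
$$\|x'-\tfrac12x\|\leq\|Q_nx-\tfrac12x\|+C_0\|x\|^{3/2}\leq(1+C_0)\|x\|^{1+\eta}.$$
This proves (\ref{root}).

{\it Step 3: passing to the limit.} Put $\tau_j=C((2/3)^j\delta)^\eta$, and decrease $\delta$ so that $\prod_{j\geq0}(1+\tau_j)\leq\frac54$. Given $x$ as in Step 2, define $x_0=x$ and $x_{j+1}=x_j'$. By (\ref{root}) and induction, $0<\|x_j\|\leq(2/3)^j\delta$, and the vectors $y_j=2^jx_j$ satisfy
$$\|y_{j+1}-y_j\|\leq\tau_j\|y_j\|.$$
Hence they converge to some $y\in E$ with $\|y-x\|\leq\frac14\|x\|$. For every $t\in\rr$ the elements $(\exp x_j)^{\lfloor2^jt\rfloor}\in\HH$ converge to $\exp(ty)$. So $y\in\LL$.

By density there is $\gamma\in\G$ such that $\rho_0(\gamma)=\exp X$ lies in an exponential chart and $0<|X|<\delta/2$. Put $x(u)=\log\rho_u(\gamma)$. For $\var$ small enough $\|x\|\leq2|X|<\delta$. The corresponding $y\in\LL$ satisfies $|y(0)-X|\leq\frac12|X|$, so $y(0)\neq0$. Thus the subspace $\{y(0)\mid y\in\LL\}$ is nonzero. It is invariant under $\Ad(\rho_0(\G))$, hence under $\Ad(G)$. By irreducibility it equals $\fg$.
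\end{proof}

\begin{remark}\label{near}
For all $u$ close to $0$ the values $y(u)$, $y\in\LL$, still span $\fg$. Hence the closure of $\rho_u(\G)$ contains $G_0$.
\end{remark}

\subsection{Transversality}

\begin{theorem}\label{transv}
Let $Z\subset G^m$ be a $C^1$ submanifold whose codimension is positive and does not exceed the number of moduli of the family. Let $z\in Z$, and let $T_zZ$ be a $\kk$-subspace of $\fg^m$. Then there exist $u_k\to0$ and $\gamma_k\in\G^m$ such that $\rho_{u_k}(\gamma_k)\in Z$, $\rho_{u_k}(\gamma_k)\to z$, and the map $u\mapsto\rho_u(\gamma_k)\in G^m$ is transversal to $Z$ at $u_k$.
\end{theorem}

\begin{proof}
Restricting the family to a linear subspace, we assume that $v\mapsto[c_v]$ is injective on $\rr^d$ and that $d$ is the codimension of $Z$. Fix $\var$ as in Lemma \ref{mtl}, and put
$$\fn=\{dy(0)\mid y\in\LL,\ y(0)=0\}\subset\Hom(\rr^d,\fg).$$
For $y\in\LL$, $\gamma\in\G$ and $g=\rho_0(\gamma)$ one has
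\begin{equation}\label{leib}
\partial_v(\Ad_{\hat\gamma}y)(0)=[c_v(\gamma),\Ad_gy(0)]+\Ad_g\partial_vy(0).
\end{equation}
So the subspace $\fn$ is invariant under $\Ad(\rho_0(\G))$, and hence under $\Ad(G)$.

\medskip
\noindent{\bf Claim.} {\it The elements of $\fn$ have zero common kernel.}
\medskip

Let $v$ lie in this kernel. Then for $y\in\LL$ the derivative $\partial_vy(0)$ depends only on $y(0)$. By Lemma \ref{mtl} this defines a linear map $\fg\to\fg$. It is a derivation, because $\LL$ is a Lie algebra. All derivations of $\fg$ are inner, so $\partial_vy(0)=[Y,y(0)]$ for some $Y\in\fg$ and all $y\in\LL$. Now (\ref{leib}) reads
$$[Y,\Ad_gy(0)]=[c_v(\gamma)+\Ad_gY,\ \Ad_gy(0)].$$
Since $y(0)\in\fg$ is arbitrary, $c_v(\gamma)=Y-\Ad_gY$ for all $\gamma$. So $[c_v]=0$ and $v=0$. The claim is proved.

By Proposition \ref{linalg} there exists $y\in\LL^m$ with $y(0)=0$ such that $dy(0)$ maps $\rr^d$ onto $\fg^m/T_zZ$. The image of the evaluation $\HH\to G$ at $u=0$ contains $G_0$, by Lemma \ref{mtl}, and is dense. So it equals $G$, and there is $h\in\HH^m$ with $h(0)=z$. The map $h_t=\exp(ty)h\in\HH^m$ satisfies
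$$h_t(0)=z,\qquad dh_t(0)=t\,dy(0)+dh(0).$$
For large $t$ it is transversal to $Z$ at $0$. Fix such a $t$. The map $h_t$ is a $C^1$ limit of maps $u\mapsto\rho_u(\gamma_k)$ with $\gamma_k\in\G^m$. A transversal intersection persists under $C^1$-small perturbations, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main} and its Addendum]
Let $g_0$, $q$, $Z$ be as in Proposition \ref{torsion}. The space $T_{g_0}Z=(1-\Ad_{g_0})\fg$ is a $\kk$-subspace of codimension $\rk G$. Apply Theorem \ref{transv} with $m=1$ and $z=g_0$ to a neighborhood of $g_0$ in $Z$. We obtain $u_k\to0$ and $\gamma_k\in\G$ such that $\rho_{u_k}(\gamma_k^q)$ has trivial adjoint, that is, centralizes $G_0$.

The intersection is transversal and $\rk G\geq1$. So there is $u_k'$, arbitrarily close to $u_k$, for which $\rho_{u_k'}(\gamma_k^q)$ does not centralize $G_0$. For large $k$, Remark \ref{near} gives $\beta_k\in\G$ such that $\rho_{u_k'}(\beta_k)$ lies in $G_0$ and does not commute with $\rho_{u_k'}(\gamma_k^q)$. By continuity $\rho_{u_k}(\beta_k)\in G_0$ as well. Hence $w_k=[\gamma_k^q,\beta_k]$ satisfies $\rho_{u_k}(w_k)=1\neq\rho_{u_k'}(w_k)$. This proves (\ref{newrel}).

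The element $\rho_{u_k}(\gamma_k)$ is conjugate to $g_0\neq1$, which has finite order if the kernel of $\Ad$ is finite. This proves the Addendum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Every neighborhood of $\rho$ in $R$ contains a submanifold of dimension at least $\dim G+\rk G$. If the neighborhood is small, the submanifold consists of dense representations, by (A). Its tangent space at any point embeds in the space of cocycles, while the coboundaries have dimension at most $\dim G$. So a local chart of the submanifold is a family with at least $\rk G$ moduli. By Theorem \ref{main} it contains non-injective representations.
\end{proof}

Bending along a cyclic subgroup (see \cite{JM}) supplies enough moduli for Theorem \ref{main}.

\begin{corollary}
Let $\G=\G_1*_C\G_2$ with $C$ cyclic, let $G$ be irreducible, and let $\rho:\G\to G$ be dense, with $\fg^{\rho(\G_1)}=\fg^{\rho(\G_2)}=0$. For $X\in\fg^{\rho(C)}$ let $\rho_X$ equal $\rho$ on $\G_1$ and $\exp(X)\rho\exp(-X)$ on $\G_2$. Then $\rho_X$ is non-injective for some arbitrarily small $X$.
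\end{corollary}

\begin{proof}
The cocycle $c_X$ vanishes on $\G_1$ and equals the coboundary of $X$ on $\G_2$. If it is the coboundary of $Y$ on $\G$, then $Y\in\fg^{\rho(\G_1)}=0$, and so $X\in\fg^{\rho(\G_2)}=0$. The family thus has $\dim\fg^{\rho(C)}\geq\rk G$ moduli.
\end{proof}

\section{Proof of Theorem \ref{onegen} for arbitrary Lie group}

Let $t$ be the generator of the factor $\zz$ of $\G=\G_0*\zz$.

\begin{proposition}\label{normal}
If $N_1,N_2$ are nontrivial normal subgroups of $\G$, then $[N_1,N_2]\neq1$. Consequently $N_1\cap N_2\neq1$, and $N_1$ is not solvable.
\end{proposition}

\begin{proof}
In a free product the centralizer of a nontrivial element either is infinite cyclic or lies in a conjugate of a factor, and distinct conjugates of a factor intersect trivially (\cite{MKS}, section 4.1). So a nontrivial normal subgroup that centralizes a nontrivial element is infinite cyclic. If $[N_1,N_2]=1$, then $N_2$ is infinite cyclic. Its centralizer is normal of index at most two, and is infinite cyclic for the same reason. This is impossible, since $t$ and $\gamma t\gamma^{-1}$, $\gamma\in\G_0\setminus1$, generate a free group of rank two.
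\end{proof}

\begin{proposition}\label{irrcase}
Let $H$ be irreducible and $\sigma:\G\to H$ be dense. For $X\in\fh$ define $\sigma_X$ by $\sigma_X|_{\G_0}=\sigma|_{\G_0}$ and $\sigma_X(t)=\exp(X)\sigma(t)$. Then $\sigma_X$ is non-injective for some arbitrarily small $X$.
\end{proposition}

\begin{proof}
One has $c_X|_{\G_0}=0$ and $c_X(t)=X$. So $c_X$ is a coboundary only if $X\in(1-\Ad_{\sigma(t)})\fh^{\sigma(\G_0)}$. By density $\fh^{\sigma(\G_0)}\cap\fh^{\sigma(t)}=0$. Hence the number of moduli is at least
$$\dim\fh-\dim\fh^{\sigma(\G_0)}\geq\dim\fh^{\sigma(t)}\geq\rk H,$$
and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onegen}]
Replace $G$ by the closure of $\rho(\G)$. Then $G_0\neq1$, and $N_0=\rho^{-1}(G_0)$ is a nontrivial normal subgroup of $\G$. The group $G$ permutes the simple ideals of the quotient of $\fg$ by its radical. Grouping them into orbits, we write this quotient as $\fh_1\oplus\dots\oplus\fh_s$. Let $p_j:G\to\Aut(\fh_j)$ be the natural homomorphism. Its image $H_j$ is an open subgroup and is irreducible, and $p_j\circ\rho$ is dense in $H_j$. The homomorphism
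$$p=(p_1,\dots,p_s):G_0\to\Int(\fh_1)\times\dots\times\Int(\fh_s)$$
is surjective and open. Its kernel is the preimage of the center of the quotient of $G_0$ by its radical, so it is solvable.

Apply Proposition \ref{irrcase} to each $p_j\circ\rho$. Since $p$ is open, we get $g\in G_0$, arbitrarily close to $1$, with the following property. If $\rho'$ equals $\rho$ on $\G_0$ and $\rho'(t)=g\rho(t)$, then all the groups $N_j=\ker(p_j\circ\rho')$ are nontrivial. Moreover $\rho'(N_0)\subset G_0$, because $\rho'$ and $\rho$ agree modulo $G_0$. By Proposition \ref{normal} the group $N=N_0\cap N_1\cap\dots\cap N_s$ is not solvable. But $\rho'(N)\subset\ker p$ is solvable. So $\rho'$ is not injective.
\end{proof}

\section{Families without relations. Proof of Theorem \ref{sharp}}

In this section $G$ is connected and simple.

\subsection{An explicit family}

\begin{lemma}\label{family}
The free group $F$ on the generators $a,b_1,b_2$ has a family of dense injective representations to $G$ with $\rk'G-1$ moduli.
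\end{lemma}

\begin{proof}
The images of $b_1,b_2$ will be constant and generic. The image of $a$ will move in a Cartan subgroup in such a way that one character keeps a constant transcendental value.

{\it Step 1: the Cartan subalgebra.} Let $\fh\subset\fg$ be a maximally compact Cartan subalgebra. Its compact part contains a regular element $X_0$, and we order the roots by their values at $iX_0$. Complex conjugation of $\fg_\cc$ then exchanges the positive and the negative Weyl chambers, so it commutes with the longest element $w_0$ of the Weyl group. Therefore
$$\fs=\{X\in\fh\mid w_0X=-X\}$$
has dimension $\rk'G$. Take a root $\alpha$ that does not vanish on $\fs$. Put $\mu=\alpha$ if $\alpha(\fs)\subset i\rr$, and $\mu=\alpha+\bar\alpha$ otherwise. Then $\mu$ is a sum of roots, and $\mu(\fs)$ is a real line. So $\fs'=\fs\cap\ker\mu$ has dimension $\rk'G-1$.

{\it Step 2: the images of $b_1,b_2$.} Fix a basis of $\fg_\cc$ consisting of root vectors $e_\alpha$ and a basis of $\fh_\cc$. It induces bases in the exterior powers of $\fg_\cc$. Call a nonempty set $\Sigma$ of roots {\it admissible} if $\Sigma\cap(-\Sigma)=\emptyset$ and $w_0\Sigma=-\Sigma$. For such a set consider the two basis vectors
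$$e_\pm=\bigwedge_{\alpha\in\pm\Sigma}e_\alpha\in V_\Sigma=\Lambda^{|\Sigma|}\fg_\cc,$$
and the four corresponding matrix entries $f_{\pm\pm}(g)$ of an element $g\in\mathbf G=\Int(\fg_\cc)$ acting on $V_\Sigma$. None of them vanishes identically: take $g=1$ or a representative of $w_0$.

The group $\Ad(G)$ is Zariski dense in $\mathbf G$. So by (B), for every nontrivial word $v$ the analytic functions $f_{\pm\pm}(\Ad_{v(g_1,g_2)})$ on $G^2$ are not identically zero. By (A) we can choose $g_1,g_2$ generating a dense subgroup and such that
\begin{equation}\label{generic}
f_{\pm\pm}(\Ad_{v(g_1,g_2)})\neq0\quad\text{for all signs, all }v\neq1\text{ and all admissible }\Sigma.
\end{equation}
Let $k\subset\cc$ be the countable field generated by the matrix entries of $\Ad_{g_1}$ and $\Ad_{g_2}$.

{\it Step 3: the family.} Choose $X_1\in\fs$ so that $c=e^{\mu(X_1)}$ is transcendental over $k$. Put
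$$\rho_X(a)=\exp(X_1+X),\qquad\rho_X(b_i)=g_i,\qquad X\in\fs'.$$
These representations are dense. The cocycle $c_X$ vanishes at $b_1,b_2$ and equals $X$ at $a$. A coboundary vanishing at $b_1,b_2$ is zero. So there are $\dim\fs'$ moduli.

{\it Step 4: injectivity.} Take a non-archimedean absolute value $|\cdot|_*$ on $\cc$ that is trivial on $k$ and satisfies $|c|_*>1$. Fix $X\in\fs'$ and put $Y=X_1+X$. The set
$$\Sigma=\{\alpha\mid|e^{\alpha(Y)}|_*>1\}$$
is nonempty, since $e^{\mu(Y)}=c$. It is admissible, since $w_0Y=-Y$. Put $\lambda=\prod_{\alpha\in\Sigma}e^{\alpha(Y)}$, so that $|\lambda|_*>1$. The element $\rho_X(a)$ acts diagonally on $V_\Sigma$. For $n\neq0$ the matrix $\lambda^{-|n|}\rho_X(a^n)$ has the entry $1$ at the vector $e_{\operatorname{sign}n}$, and all its other entries have absolute value less than $1$. In particular $\rho_X(a^n)\neq1$.

Nontrivial words in $b_1,b_2$ have nontrivial images, since $f_{+-}\neq0$ on them. Every element of $F$ that is conjugate neither to a word in $b_1,b_2$ nor to a power of $a$ is conjugate to some
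$$w=a^{n_1}v_1\cdots a^{n_l}v_l,\qquad n_j\neq0,\quad v_j\in\langle b_1,b_2\rangle\setminus1.$$
Let $\epsilon_j$ be the sign of $n_j$, and $\epsilon_{l+1}=\epsilon_1$. The matrices of the $\rho_X(v_j)$ have entries in $k$. Therefore
$$\lambda^{-\sum|n_j|}\tr_{V_\Sigma}\rho_X(w)=\prod_{j=1}^lf_{\epsilon_j\epsilon_{j+1}}(\Ad_{\rho_X(v_j)})+\xi,\qquad|\xi|_*<1.$$
The product is a nonzero element of $k$, by (\ref{generic}), so its absolute value is $1$. Hence the trace has absolute value greater than $1$. It is not an integer, and $\rho_X(w)\neq1$.
\end{proof}

\subsection{The exact threshold}

For a nontrivial word $w$ in $m$ letters, $Z_w=\{w=1\}\subset G^m$ is a proper analytic subset, by (B). Let $\kappa(G)\geq1$ be the least codimension of such a set, over all $m$ and $w$.

\begin{proposition}\label{kappa}
Theorem \ref{main} holds for $G$ with $\rk G$ replaced by $\kappa(G)$. For every $d<\kappa(G)$ and $M\geq2$, the free group of rank $M$ has a family with $d$ moduli consisting of dense injective representations to $G$.
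\end{proposition}

\begin{proof}
Choose $w$ and $z\in Z_w$ so that near $z$ the set $Z_w$ is a submanifold of codimension $\kappa(G)$. If $\kk=\cc$, then $G$ is a complex Lie group, $Z_w$ is complex analytic, and we take a nonsingular point. So $T_zZ_w$ is a $\kk$-subspace. Given a family with $\rho_0$ dense and at least $\kappa(G)$ moduli, Theorem \ref{transv} provides $u_k\to0$ and $\gamma_k\in\G^m$. The elements $w_k=w(\gamma_k)$ satisfy (\ref{newrel}).

Now let $d<\kappa(G)$. Note that $\kappa(G)\leq\dim G$, as a one-letter word shows. Identify representations of the free group with points of $G^M$. The first cohomology at a dense point has dimension $(M-1)\dim G>d$. So there is a family $\alpha(u)\in G^M$, $u\in\rr^d$, with $d$ moduli and with $\alpha(0)$ dense. For $g\in G^M$ the family $\alpha(u)g$ contains a non-injective representation only if $g=\alpha(u)^{-1}z$ for some $u$, some $w\neq1$ and some $z\in Z_w$. Each $Z_w$ is a countable union of submanifolds of codimension greater than $d$. Hence these $g$ form a set of measure zero.

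Take $g$ outside this set and close to $1$. For small $u$ the representations $\alpha(u)g$ are dense, by (A). The family still has $d$ moduli: this amounts to the injectivity of a linear map $\rr^d\oplus\fg\to\fg^M$ that depends continuously on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Lemma \ref{family} and the first statement of Proposition \ref{kappa} give $\kappa(G)\geq\rk'G$. The second statement then gives the theorem.
\end{proof}

Thus $\kappa(G)$ is the exact number of moduli that forces relations, and $\rk'G\leq\kappa(G)\leq\rk G$.

\section{A stable dense representation. Proof of Theorem \ref{example}}

\subsection{The group and its representations}

Equip $V=\cc^2\otimes\cc^2$ with the tensor product of the area form on the first factor and the standard symmetric bilinear form on the second. This is a symplectic form. Its automorphism group is $Sp_4(\cc)$, and $Sp(2)=Sp_4(\cc)\cap U(4)$. Put $\zeta=e^{2\pi i/5}$ and
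$$I=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad J=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad h=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
The matrices $I,J$ generate the quaternion group $Q_8\subset SU(2)$, and $hIh^{-1}=J$, $hJh^{-1}=-I$. Let
$$\Delta=\langle a,b\mid a^5=b^5=1\rangle,\qquad\G=\Delta\rtimes Q_8,$$
where $I$ commutes with $a$ and inverts $b$, while $J$ inverts $a$ and commutes with $b$. The group $\G$ is virtually free. Consider the diagonal matrix
$$A=\diag(\zeta,\zeta^{-1})\otimes\diag(1,0)+\diag(\zeta^2,\zeta^{-2})\otimes\diag(0,1)\in Sp(2).$$
It commutes with $I\otimes1$ and is inverted by $J\otimes1$. For
$$s=\begin{pmatrix}x&-y\\y&x\end{pmatrix}\in SO_2(\cc),\qquad x^2+y^2=1,$$
put $T=h\otimes s$ and
$$\rho_s(q)=q\otimes1\quad(q\in Q_8),\qquad\rho_s(a)=A,\qquad\rho_s(b)=TAT^{-1}.$$
This is a representation $\G\to Sp_4(\cc)$, with values in $Sp(2)$ for real $s$.

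The numbers $\beta_n=\zeta^n+\zeta^{-n}$ satisfy
\begin{equation}\label{beta}
\beta_n+\beta_{2n}=\beta_n\beta_{2n}=-1\qquad\text{for }n\not\equiv0\pmod5.
\end{equation}
The inverse of $T$ is its transpose $T^\top$. Hence
\begin{equation}\label{trace}
\tr\rho_s(ab)=\sum_{j,l}A_{jj}A_{ll}T_{jl}^2=\tfrac12\bigl(x^2(\beta_1^2+\beta_2^2)+2y^2\beta_1\beta_2\bigr)=\tfrac52x^2-1.
\end{equation}

\subsection{Injectivity and stability}

\begin{lemma}\label{inj}
The representation $\rho_s$ is injective for every $s\in SO_2(\cc)$.
\end{lemma}

\begin{proof}
Extend the $2$-adic absolute value from $\mathbb Q$ to an absolute value $|\cdot|_2$ on $\cc$. For matrices whose entries have absolute value at most $1$, let $\equiv$ denote equality over the residue field, which has characteristic two. Let $e$ be the column $(1,1)^\top$. Then $\sqrt2\,h^{\pm1}\equiv ee^\top$.

\medskip
\noindent{\bf Claim.} {\it There exist $\mu\in\cc$ with $|\mu|_2<1$ and, over the residue field, an injective matrix $P$ and an invertible matrix $S$ such that $\mu T^{\pm1}\equiv PS^{\pm1}P^\top$, and $P^\top A^nP$ is invertible for all $n\not\equiv0\pmod5$.}
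\medskip

Case 1: $|x|_2,|y|_2\leq1$. Take $\mu=\sqrt2$, let $P$ be the $4\times2$ matrix $e\otimes1$, and let $S$ be the reduction of $s$. Then $P^\top A^nP=\diag(\beta_n,\beta_{2n})$ is invertible, by (\ref{beta}).

Case 2: $\max(|x|_2,|y|_2)>1$. Then $|x|_2=|y|_2$, and $(y/x-1)^2=x^{-2}-2y/x\equiv0$. So $y/x\equiv1$ and $x^{-1}s^{\pm1}\equiv ee^\top$. Take $\mu=\sqrt2/x$, let $P$ be the column $e\otimes e$, and let $S=1$. Then $P^\top A^nP=\beta_n+\beta_{2n}$ is nonzero, by (\ref{beta}). The claim is proved.

Let $w=a^{n_1}b^{n_2}\cdots a^{n_{2l-1}}b^{n_{2l}}$, where $l\geq1$ and no $n_j$ is divisible by $5$. Then
$$\mu^{2l}\rho_s(w)\equiv A^{n_1}P\cdot S(P^\top A^{n_2}P)S^{-1}(P^\top A^{n_3}P)\cdots S(P^\top A^{n_{2l}}P)S^{-1}\cdot P^\top.$$
On the right the first factor is injective, the middle one is invertible, and the last one is surjective. So the product is nonzero. Since $\mu^{2l}\equiv0$, it follows that $\rho_s(w)\neq1$. Every nontrivial element of $\Delta$ is conjugate to such a $w$ or to a nontrivial power of $a$ or $b$. Hence $\rho_s$ is injective on $\Delta$.

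Finally, let $\rho_s(wq)=1$ with $w\in\Delta$, $q\in Q_8$. Then $\rho_s(w^4)=1$, so $w^4=1$. The nontrivial torsion elements of $\Delta$ have order $5$. Thus $w=1$, and then $q=1$.
\end{proof}

\begin{lemma}\label{local}
Let $G=Sp_4(\cc)$, or let $G=Sp(2)$ and $s$ be real. Every representation $\sigma:\G\to G$ close to $\rho_s$ is conjugate, by an element close to $1$, to some $\rho_{s'}$ with $s'$ close to $s$. In the second case $s'$ is real.
\end{lemma}

\begin{proof}
Apply (D) to the finite groups $\langle a\rangle\rtimes Q_8$ and $\langle b\rangle\rtimes Q_8$. After a small conjugation, $\sigma=\rho_s$ on the first group and $\sigma=g\rho_sg^{-1}$ on the second, with $g\in G$ close to $1$. Then $g$ commutes with $Q_8\otimes1$, so $g=1\otimes r$ by Schur's lemma. Since $g$ is symplectic and close to $1$, we have $r\in SO_2(\cc)$, and $r$ is real if $g$ is unitary. Thus $\sigma=\rho_{rs}$.
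\end{proof}

\subsection{Density}

\begin{lemma}\label{dense}
For all but finitely many real $s$ the group $\rho_s(\G)$ is dense in $Sp(2)$. For some complex $s$ with $xy\neq0$ it is dense in $Sp_4(\cc)$.
\end{lemma}

\begin{proof}
Let $s$ be real and $xy\neq0$. The matrix $A$ has four distinct eigenvalues. So its invariant subspaces are coordinate subspaces, and those of $TAT^{-1}$ are spanned by columns of $T$. All the entries of $T$ are nonzero. Hence $\Delta$ acts irreducibly on $V$. Being generated by elements of order $5$, it acts trivially on every set with at most four elements. Therefore
\begin{equation}\label{prim}
\rho_s(\G)\text{ does not permute the summands of any nontrivial decomposition of }V.
\end{equation}

Let $K$ be the closure of $\rho_s(\G)$. It is infinite, by Lemma \ref{inj}, so $K_0\neq1$. By (\ref{prim}) the $K_0$-module $V$ is isotypic. Hence the center of $K_0$ consists of scalars and lies in $\{\pm1\}$. So $K_0$ is semisimple, and its irreducible constituents have dimension $2$ or $4$.

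In dimension $2$ we would have $K_0\simeq SU(2)$, with centralizer $O_2(\cc)$ in $Sp_4(\cc)$. The two weight spaces of $SO_2(\cc)$ would be permuted by $K$, contrary to (\ref{prim}). So $V$ is an irreducible symplectic $K_0$-module of dimension $4$. Then either $K_0=Sp(2)$, or $K_0\simeq SU(2)$ acts by the third symmetric power. In the latter case $K=K_0$, since all automorphisms of $K_0$ are inner and its centralizer is $\{\pm1\}\subset K_0$. The images of $I,J$ form an anticommuting pair in $SU(2)$, and such a pair is unique up to conjugation. The images of $a,b$ are elements of order $5$ in the circles centralizing these two elements. This leaves finitely many values of $\tr\rho_s(ab)$, and hence, by (\ref{trace}), finitely many $s$. The first statement is proved.

Fix a real $s_0$ with $xy\neq0$ for which $\rho_{s_0}$ is dense in $Sp(2)$. Take a complex $s$ close to $s_0$ with $(\tr\rho_s(ab))^2\notin\rr$. Let $\mathfrak l$ be the Lie algebra of the closure of $\rho_s(\G)$ in $Sp_4(\cc)$. By the Zassenhaus lemma, there is a neighborhood of $1$ in $Sp_4(\cc)$ such that every discrete group generated by elements of this neighborhood is nilpotent. A free subgroup of finite index in $\G$ contains two noncommuting elements whose images under $\rho_{s_0}$, and hence under $\rho_s$, lie in this neighborhood. By Lemma \ref{inj} it follows that $\mathfrak l\neq0$.

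The representation $\Ad\circ\rho_s$ is irreducible over $\cc$, since this is an open condition. The complex subspaces $\mathfrak l+i\mathfrak l$ and $\mathfrak l\cap i\mathfrak l$ are invariant. So $\mathfrak l$ is either the whole Lie algebra or a real form. In the second case let $\tau$ be the corresponding antiholomorphic involution of $Sp_4(\cc)$. Every $g$ normalizing $\mathfrak l$ satisfies $\tau(g)=\pm g$. Also $\tr\tau(g)=\overline{\tr g}$, since $V$ is the only irreducible holomorphic module of dimension $4$. So $(\tr g)^2\in\rr$, contrary to the choice of $s$. Hence $\rho_s$ is dense in $Sp_4(\cc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take $s$ with $xy\neq0$ for which $\rho=\rho_s$ is dense in $G$ (Lemma \ref{dense}). By Lemmas \ref{inj} and \ref{local}, $\rho$ is structurally stable. By Lemma \ref{local}, the map $(g,s')\mapsto g\rho_{s'}g^{-1}$ sends each neighborhood of $(1,s)$ onto a neighborhood of $\rho$ in $\Hom(\G,G)$. It is an immersion at $(1,s)$, because $\fg^{\rho(\G)}=0$ and the conjugation invariant (\ref{trace}) has nonzero derivative in $s$. Hence near $[\rho]$ the character variety is a real curve for $G=Sp(2)$ and a complex curve for $G=Sp_4(\cc)$. Theorem \ref{example} is proved.
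\end{proof}

\end{document}
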